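\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sR}{{}^*\R}
\newcommand{\sC}{{}^*\C}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cp}{\C\mathbb P}
\newcommand{\rp}{\R\mathbb P}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\begin{document}
\title[Non-real curves through real points]{Severi degrees and non-real plane curves through real points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every sufficiently large generic set of points in the real plane contains $3e-1$ points lying on a non-real rational curve of some degree $e\le 18$. It follows that, for large $d$ and $18d\le\delta\le\binom d2-17$, no position of the real points makes all curves counted by the Severi degree $N^{d,\delta}$ real. Severi degrees include reducible curves. The corresponding question for irreducible curves of a given degree and genus remains open.
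\end{abstract}
\maketitle

\section{Introduction.}
\subsection{Real curves through real points}
The number of real solutions of an enumerative problem depends on the position of the constraints. E.g. among the 12 rational cubics through 8 generic points of $\rp^2$ there may be 8, 10 or 12 real ones.

A good deal is known about how few real curves there can be. Welschinger's signed count \cite{We} bounds their number from below, and this bound is large \cite{IKS}. For points on the toric boundary Mikhalkin \cite{Mi17} refined the signed count by the quantum index. He identified the result with a Block--G\"ottsche invariant \cite{BG}, so that in his setting the real curves determine the number of complex ones. Sharpness of the refined bound is studied by Pasquer \cite{Pa}.

This paper is about how many real curves there can be. Fulton \cite{Fu} raised this question for enumerative problems in general. A problem is called {\em maximal}, or {\em fully real}, if all its solutions are real for some real constraints. Maximality holds for conics tangent to five conics \cite{RTV}, for Schubert problems on Grassmannians \cite{Va,MTV}, and for conics meeting linear subspaces \cite{BP}. It fails for the flexes of a plane curve and for fewnomial systems, but there, as Sottile \cite{So} points out, the conditions are not general. He asks about maximality for rational plane curves through points, see also \cite{BP}. To our knowledge no problem of counting nodal plane curves through points has been shown to be non-maximal. Near the tropical limit non-real curves are easy to find with the help of \cite{Mi05}. The difficulty is to find them for all configurations.

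Recall that the {\em Severi degree} $N^{d,\delta}$, $0\le\delta\le\binom d2$, is the number of $\delta$-nodal plane curves of degree $d$, irreducible or not, through $\frac{d(d+3)}2-\delta$ generic points \cite{CH}. For all but $O(d)$ values of $\delta$ this problem turns out to be non-maximal.

\begin{thm}\label{severi}
There is $d_0$ with the following property. Let $d\ge d_0$ and
$$18d\le\delta\le\binom d2-17.$$
Let $\PP\subset\rp^2$ be any set of $\frac{d(d+3)}2-\delta$ points lying on only finitely many $\delta$-nodal curves of degree $d$. Then fewer than $N^{d,\delta}$ of these curves are real.
\end{thm}

\subsection{Non-real rational curves}
The source of Theorem \ref{severi} is a statement of Ramsey type.

\begin{thm}\label{ramsey}
There is $M_0$ such that every generic set of $M_0$ points in $\rp^2$ contains, for some $e\le 18$, a subset of $3e-1$ points lying on a non-real rational curve of degree $e$.
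\end{thm}

In the theorem of Mukhin, Tarasov and Varchenko \cite{MTV} one family of real flags makes all Schubert problems on a Grassmannian fully real at once. By Theorem \ref{ramsey} no family of points does the same for rational plane curves.

The loss of real solutions can be exponential, even within one irreducible family. Let $\mathcal V_k$ be the irreducible component of the Severi variety whose general member is a union of $k$ rational curves of each degree $1,\dots,18$.

\begin{thm}\label{gap}
There is $c>0$ such that for all large $k$ the proportion of real curves among the curves of $\mathcal V_k$ through $\dim\mathcal V_k$ generic real points is at most $\exp(-ck)$.
\end{thm}

The non-real curves that we find in Theorems \ref{severi} and \ref{gap} are reducible, and in Theorem \ref{ramsey} we choose the subset. Thus we do not answer Sottile's question in its original form, where an irreducible rational curve has to pass through all given points. Also we get no explicit value of $M_0$.

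The proof replaces a large set by an infinite sequence all of whose increasing subsequences look alike. In dimension one such sequences grow fast after a projective transformation, as was shown by Bukh and Matou\v sek \cite{BM}. In the plane we attach to the sequence a {\em slope}, measured either from a line or from a conic. For all slopes but three the non-real curve comes from a tropical curve. For the three exceptional slopes the sequence may follow an arc so closely that tropical curves do not suffice, and we then use osculating curves. One of them is given by an identity of Birch, Chowla, Hall and Schinzel \cite{BCHS}.

\section{Conventions and notations}
\subsection{Generic points}
A finite subset of $\R^2\subset\rp^2$ is {\em generic} if its coordinates are algebraically independent over $\Q$. We use the following standard facts, see \cite{Ha,CH}. For $0\le\delta\le\binom d2$ the variety of $\delta$-nodal curves of degree $d$ is non-empty of pure dimension $\frac{d(d+3)}2-\delta$. A rational curve of degree $e$ contains at most $3e-1$ points of a generic set. If it contains that many then it is nodal, and smooth at these points. Therefore:
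\begin{itemize}
\item[(G)] A map $\cp^1\to\cp^2$ of degree at most $e$ through $3e-1$ generic real points is birational onto a curve of degree $e$. If this curve is real then complex conjugation lifts to $\cp^1$ and fixes the preimages of the points.
\end{itemize}

\subsection{Infinitesimals}
Fix a non-principal ultrafilter on the set of natural numbers $\nu$. Let $\sR$ and $\sC$ be the fields of sequences of real and complex numbers, two sequences being identified if they agree for almost all $\nu$. Points, curves and maps over these fields are sequences of ordinary ones, and limits are taken along the ultrafilter. We write $\alpha=O(\beta)$ if $\alpha/\beta$ has a finite limit, $\alpha\ll\beta$ or $\alpha=o(\beta)$ if this limit is $0$, and $\alpha\sim\beta$ if it is $1$.

\begin{lem}\label{lift}
{\rm(a)} Suppose that holomorphic maps from a ball in $\C^N$ to $\C^N$ converge uniformly. Then each isolated zero of the limit is a limit of zeroes.

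{\rm(b)} Let $\OO$ be a valuation ring of an algebraically closed field. If $N$ polynomials in $N$ variables over $\OO$ have an isolated common zero modulo the maximal ideal, then it is the reduction of a common zero in $\OO^N$.
\end{lem}
\begin{proof}
In (a) the local degree is positive. In (b) the zero scheme is a relative complete intersection at the given point, so it is flat and quasi-finite there. As $\OO$ is henselian, the local ring is finite and flat over $\OO$, and hence has an $\OO$-point.
\end{proof}

\subsection{Curves of type $(n,d)$}
Let $n\in\{1,4\}$. A {\em curve of type $(n,d)$} is a pair of functions $(x,z)=(A/D,\,B/D^n)$ of a parameter $\tau$, where $A,D,B$ are polynomials of degrees at most $d,d,nd$. For $n=1$ this is a plane rational curve. For $n=4$ it will model a plane curve near the parabola $y=x^2$, with $z=y-x^2$.

We assign weights to the following conditions, in which $g$ is a fixed polynomial. Passing through a fixed point has weight 1. Contact of order $k$ with the graph $z=g(x)$ at a fixed point, where $x$ is a local parameter, has weight $k$. Vanishing of $x$ to order $2$ and of $z-g(x)$ to order $m$ at $\tau=0$ has weight $m+1$.

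\begin{lem}\label{rigid}
In characteristic zero, a birationally parameterized curve of type $(n,d)$ subject to conditions of total weight $(n+2)d-1$ at distinct values of $\tau$ is isolated up to reparameterization.
\end{lem}
\begin{proof}
Denote with a dot the derivative along a family of solutions. The form $\dot x\,dz-\dot z\,dx$ is a binary form of degree $(n+2)d-2$ divided by $D^{n+2}$. It does not change under reparameterizations of the family, or if $z$ is replaced by $z-g(x)$. Each condition gives it a zero of order at least the weight. So the form vanishes, and the image does not move.
\end{proof}

\begin{lem}\label{corr}
Let $(\hat x,\hat z)$ be a curve of type $(4,d)$ over $\sC$ such that $\hat x$ has $d$ simple finite poles, and these are double poles of $\varphi=\hat z/\hat x^2$. Suppose that the poles lie in disjoint discs, one in each, which contain no zeroes of $\hat x$. Suppose also that $\varphi=o(1)$ on an annulus of fixed modulus around each boundary circle. Then there is a rational function $W$, holomorphic in the parameters of the curve, such that
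$$x=\hat x/W,\qquad y=x^2+\hat z/W^2$$
is a plane map of degree at most $2d$. We have $W\sim1$ outside the discs, and also at all points where $\varphi=o(1)$.
\end{lem}
\begin{proof}
By the argument principle $1+\varphi$ has two zeroes $a_\pm$ in the disc around a pole $a$. Put $W_a=(\tau-a_+)(\tau-a_-)/(\tau-a)^2$ and $W=\prod_a W_a$. On the annulus the functions $\log W_a$ and $\log((1+\varphi)/W_a)$ are the two parts of the Laurent series of $\log(1+\varphi)$, so both are $o(1)$. By the maximum principle $W_a\sim1$ outside the disc and $W_a\sim1+\varphi$ inside. Finally, $y=(\hat x^2/W)\cdot((1+\varphi)/W)$. Thus the poles of $x$ and $y$ are bounded by the divisor of the $2d$ points $a_\pm$.
\end{proof}

\section{Homogeneous sequences and their slopes}
\begin{defn}
A sequence $p_i\in\sR^2$, $i\in\Q$, is {\em homogeneous} if each of its finite subsets is generic for almost all $\nu$, and if the sign of any integer polynomial in the coordinates of $p_{i_1},\dots,p_{i_r}$ is the same for all $i_1<\dots<i_r$.
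\end{defn}
These are the indiscernible sequences of model theory \cite{EM}. Theorem \ref{ramsey} will follow from the next statement.

\begin{thm}\label{homog}
Every homogeneous sequence has $3e-1$ points lying on a non-real rational curve of some degree $e\le18$.
\end{thm}

By the Tarski--Seidenberg theorem any semialgebraic condition on the points depends only on the order of their indices. The same is true for the relations $O$, $\ll$ and $\sim$, since they are determined by countably many such conditions. We may {\em shrink} the index set to an open interval, relabelled by $\Q$. Homogeneity then persists for conditions whose coefficients are semialgebraic functions of the discarded points. Only such coefficients are used in this section.

Let $f$ be a non-zero rational function. For $i<j$ the limit $\lambda\in[0,\infty]$ of $f(p_j)/f(p_i)$ does not depend on $i,j$. Hence $\lambda\in\{0,1,\infty\}$, and we call $f$ {\em falling}, {\em steady} or {\em rising} accordingly. If $f$ is not steady then either $f\ll1$ at all points or $f\gg1$ at all points.

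\begin{lem}\label{basis}
Let $f_0,\dots,f_{k-1},f$ be linearly independent polynomials with all $f_{j+1}/f_j$ falling, and let $F$ be the span of the $f_j$. After shrinking, there is $g\in f+F$ such that no $g/f_j$ is steady.
\end{lem}
\begin{proof}
Choose indices $a_1<\dots<a_k<b_k<\dots<b_1$ and shrink to $(a_k,b_k)$. Let $g_j\in f+F$ vanish at the points with indices $a_1,\dots,a_{k-j}$ and $b_1,\dots,b_j$. For $j<k$ let $h_j\in F\setminus\{0\}$ vanish at the $k-1$ points common to $g_j$ and $g_{j+1}$. One term dominates in the determinant giving $h_j$, and it shows that $h_j/f_j$ is steady.

Put $a=a_{k-j}$ and $b=b_{j+1}$. As $g_j-g_{j+1}$ is a multiple of $h_j$, we have
$$g_j/h_j=\psi-\psi(p_a),\qquad g_{j+1}/h_j=\psi-\psi(p_b),$$
where $\psi$ can be chosen to depend only on the $k-1$ common points. The values $\psi_i=\psi(p_i)$ are strictly monotone for $a\le i\le b$. If both functions above were steady, then for $i<i'<i''$ each of the differences $\psi_{i'}-\psi_i$ and $\psi_{i''}-\psi_{i'}$ would be $\ll$ the other. So $g_j/f_j$ is rising or $g_{j+1}/f_j$ is falling.

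Take the least $j$ with $g_j/f_j$ rising, or $j=k$ if there is none. Then $g_j/f_l$ is rising for $l\ge j$ and falling for $l<j$.
\end{proof}

Suppose that $x$ is falling and $z$ is another function. We define the {\em slope} $T$ of $z$ by its position among the rational numbers: $T>q$, $T=q$ or $T<q$ if $|z|/|x|^q$ is falling, steady or rising. Thus $T$ may be infinite, or infinitely close to a rational number.

\begin{prop}\label{normal}
After shrinking, and possibly reversing the order, there are real affine coordinates $(x,y)$ on the projective plane with $x$ falling and one of the following properties.
\begin{itemize}
\item[($n=1$)] The function $z=y$ has slope $T>2$.
\item[($n=4$)] The function $z=y-x^2$ satisfies $z\ll x^2$ and has slope $T>2$, $T\ne3,4$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{basis} there are homogeneous coordinates $U,X,Y$ with $X/U$ and $Y/X$ falling. Put $x=X/U$, $y=Y/U$. Reversing the order and exchanging $U$ with $Y$ keeps this property and keeps the function $UY/X^2$. So if this function is not steady, we may assume it is falling. This is the case $n=1$.

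Otherwise we rescale $Y$ so that $UY\sim X^2$. Apply Lemma \ref{basis} to $U^2,UX,X^2,XY,Y^2$ and $f=UY-X^2$. We get $g=f-h$, where no two among $g$ and the terms of $h$ have a steady ratio. They cannot cancel each other, so each is $O(f)=o(X^2)$.

Complete the square in $X$, and factor the remaining quadratic form in $U,Y$, whose term in $UY$ dominates. This gives $g=U'Y'-X'^2$ with real linear forms $U'\sim U$, $X'\sim X$, $Y'\sim Y$. In the new coordinates $z\ll x^2$, and $z/x^j$ is not steady for $0\le j\le4$. The same reversal as before makes $z/x^2$ falling.
\end{proof}

We fix these coordinates and denote with $x_i,z_i$ the values at $p_i$. The pairs
$$(n,T)=(1,3),\ (4,5),\ (4,6)$$
are called {\em exceptional}. In these cases, after shrinking, $z_i\sim\ep x_i^T$ for a constant $\ep$. For a set $I$ of $k+1$ indices let $z[I]$ be the divided difference of order $k$ of $z$ with respect to $x$. Let $x_I$ be the largest in absolute value of the $x_j$, $j\in I$. We say that the order $k$ is {\em tame} if
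$$z[I]=O(\ep x_i^{T-k})\quad\text{for } i<\min I.$$
Lagrange's formula gives $z[I]=O(\ep x_I^{T-k})$ for $k\le T$, and $z[I]\sim\ep$ for $k=T$. For a tame $k\neq T$ we get $o$ instead of $O$, by inserting an index between $i$ and $I$.

Let $m>T$ be the least order that is not tame, or $m=\infty$ if there is none. If $m$ is finite then for $\#I=m+1$ and $i<\min I$ the number $c=z[I]$ satisfies
\begin{equation}\label{c}
c\gg\ep x_i^{T-m},\qquad c\,x_I=O(\ep x_i^{T-m+1}).
\end{equation}
The second relation is the recursion for divided differences.

Define $x^*>0$ by $|c|(x^*)^m=|\ep|(x^*)^T$. By \eqref{c} we have $x_I=O(x^*)$ and $x^*\ll x_i$ for $i<\min I$. If $g$ is the polynomial interpolating $z$ on $I$, then Newton's formula shows that
\begin{equation}\label{virt}
g(x^*u)/c(x^*)^m
\end{equation}
is a monic polynomial of degree $m$ in $u$ with bounded coefficients. We call $p^*=(x^*,c(x^*)^m)$ the {\em virtual point} of $I$. For a curve which looks like $z=cx^m$ near $p^*$ it will stand for all $m+1$ points of $I$.

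\section{Tropical curves through a homogeneous sequence}
\subsection{Cells and schemes}
Put $P_i=(\log|x_i|,\log|z_i|)\in\sR^2$. These points go to the left as $i$ grows. An integer vector $(\alpha,\beta)$ points {\em up} if $z^\alpha/x^\beta$ is rising, that is, if $\beta>\alpha T$. It points {\em down} if its negative points up. Put
$$V=(0,1),\qquad L=(-1,0),\qquad R=(1,n).$$
The vectors $L$, $-V$ and $R$ are called {\em ends}.

\begin{defn}
A {\em cell} is a list of integer vectors, all pointing up or all pointing down, whose sum is an end. We require that it has one element, or that its elements are not all parallel. For $n=4$ a cell with sum $R$ that points up must be $\{R\}$ or $\{(1,3),V\}$.

A {\em scheme} is a finite tree whose nodes are cells. Each edge, called a {\em mark}, pairs a vector of one cell with the opposite vector of another, and every vector is paired exactly once. The vector $V$ of a cell $\{(1,3),V\}$ must be paired with the cell $\{-V\}$. The {\em degree} $d$ of the scheme is the number of cells with sum $R$.

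In the exceptional cases with finite $m$ a scheme may also contain one cell $\{(-1,-m)\}$. Its mark is called {\em virtual}.
\end{defn}

\begin{lem}\label{trop}
Every scheme is realized by a trivalent rational tropical curve in $\sR^2$ through some of the points $P_i$, one for each mark, with $p^*$ used for the virtual mark. The marks cut it into trees, one for each cell. In each tree the vectors of the cell leave the marks and merge two at a time into its end. All edges have infinite length.
\end{lem}
\begin{proof}
Order the vectors of each cell by direction so that, placed from left to right, any two non-parallel ones converge. As the cells form a tree, there is a total order on the marks inducing all these orders. Assign points to the marks in this order, using a block $I$ of $m+1$ indices for the virtual mark. Join the points by a broken line and extend its extreme segments. The height over this line increases along all vectors pointing up.

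Take a cell pointing up; the other case is the same. Let rays grow from its marks, all at a common height. When neighbouring rays meet, replace them by one ray directed by the sum of their vectors. The rays remain ordered by direction. They cannot become all parallel unless only one is left, so the process ends with a single ray.

The {\em moment} of an edge with vector $u$ is $u\wedge P$, where $P$ lies on the edge. Moments add up at the vertices. So if an edge with vector $u'$ ends by meeting an edge with vector $u$, its length is a linear function of the marks. A mark $P$ whose vector $u_0$ has merged into $u$ enters this function through the term
\begin{equation}\label{len}
\pm\,(u_0\wedge P)/(u\wedge u').
\end{equation}
Shifting the index, or the block, of this mark without changing the order changes \eqref{len} by an infinite amount. By homogeneity the length cannot be finite. In particular it is not zero, so three rays never meet at once.
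\end{proof}

\begin{prop}\label{nonreal}
Suppose that the tropical curve of a scheme of degree $d$ has one of the following properties.
\begin{itemize}
\item[(A)] At some vertex two vectors $u,u'$ with $|u\wedge u'|\ge3$ merge, and $u$ is a sum of vectors of the cell, one of which is primitive.
\item[(B)] In some cell the vectors $(1,3)$, $V$, $(-1,-2)$ merge into $(0,2)$, and this $V$ is paired with the cell $\{-V\}$.
\end{itemize}
Then $3e-1$ points of the sequence lie on a non-real rational curve of degree $e$, where $e=d$ if $n=1$ and $e=2d$ if $n=4$.
\end{prop}
For $n=1$ without a virtual mark this is a variant of the correspondence theorem of \cite{Mi05}. We prove it in Section \ref{pf-trop} by explicit parameterization, cf. \cite{Ty}.

\subsection{The list of schemes}
The schemes below are in the spirit of lattice paths \cite{Mi05} and floor diagrams \cite{BrMi}. Call a vector $u$ {\em available} if there is a tree of cells in which everything is paired except for one vector $-u$. The negatives of the ends are available. If $-u$ forms a cell together with some available vectors then $u$ is available. A cell consisting of available vectors extends to a scheme. We write a cell as a sum.

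\begin{lem}\label{avail}
The following vectors are available.
\begin{itemize}
\item[(a)] $(1,k)$ for $1\le k<T$.
\item[(b)] $-V$ if $T>n$, and $(-1,-k)$ for $n\le k<T$.
\item[(c)] $(1,k+1)$ and $(-1,-k)$ if $2\le k<T<k+1$.
\item[(d)] $(1,n+4)$ if $T=n+3$.
\item[(e)] $(1,m)$, through the virtual mark, in the exceptional cases.
\end{itemize}
\end{lem}
\begin{proof}
For (a) use $(-1,-k)+kV=L$. For (b) use $nV+(-R)=L$, and for $k>n$ use $(1,k)+(k-n)(-V)=R$.

For (c) the cell $(-1,-k-1)+(1,k)=-V$ gives $(1,k+1)$. If $k\ge n$ then $(-1,-k)$ is covered by (b). Otherwise $n=4$, and $(-1,-k-1)$ is available: it equals $-R$ if $k=3$, and for $k=2$ we use $(1,3)+V=R$. The previous cell with sum $-V$ now gives $(-1,-k)$.

For (d) use $(-1,-n-4)+2(1,n+2)=R$. Part (e) holds by definition.
\end{proof}

\begin{prop}\label{list}
Theorem \ref{homog} holds if $(n,T)$ is not exceptional. It also holds for $(1,3)$ if $m=4$, for $(4,5)$ if $m\le7$, and for $(4,6)$ if $m\le9$.
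\end{prop}
\begin{proof}
In each case we give a scheme satisfying (A) or (B).

{\em The case $T>n+3$.} Put $k=\max(3,n)$. The cell $(0,3)+(-1,-k)+(k-3)V=L$ makes $(0,-3)$ available. The cell $(1,n+3)+(0,-3)=R$ then satisfies (A).

{\em The case $3<T\le n+3$.} Let $k\ge3$ be the largest integer less than $T$. By Lemma \ref{avail} the vector $(-1,-k)$ is available, and so is a vector $(1,l)$ with $T<l\le2k$. Here $l=k+1$ if $T$ is not an integer, $l=n+4$ if $T=n+3$, and $l=m$ in the exceptional cases. Take the cell
$$(1,l)+(2k-l)V+2(-1,-k)=L,$$
which is written in its order from left to right. At its last vertex the left vector $u$ has second coordinate $k$, or else at least $l$. As $u+u'=L$, this coordinate is $|u\wedge u'|$, and (A) holds.

{\em The case $2<T<3$.} Take the same cell with $k=2$ and $l=3$. The two parallel vectors cannot merge with each other. So the last vertex either joins $(1,3)$ with $(-2,-3)$, which gives (A), or joins $(0,2)$ with $(-1,-2)$, which gives (B).

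{\em The case $n=1$, $T=3$, $m=4$.} The cell $(1,4)+2(-1,-2)=L$ makes $(-1,-4)$ available. The cell $(-2,-5)+(1,4)+V=L$, with $(1,4)$ at the virtual mark, makes $(2,5)$ available. The cell $(2,5)+(-1,-4)=R$ satisfies (A).

In Lemma \ref{avail} the vector $(-1,-k)$ with $k\le n+2$ needs at most three cells with sum $R$. A vector $(1,l)$ needs at most one. So all our schemes have $d\le7$, and $e\le14$.
\end{proof}

\section{Exceptional slopes}
The remaining cases are covered by two propositions.

\begin{prop}\label{cusp}
Let $(n,T)=(1,3)$ and $5\le m<\infty$. Then $3e-1$ points of the sequence lie on a non-real rational curve of degree $e=2m$.
\end{prop}

\begin{prop}\label{osc}
If $(n,T)=(4,5)$ and $m\ge8$ then $8$ points of the sequence lie on a non-real rational cubic. If $(n,T)$ is $(1,3)$ or $(4,6)$, and $m\ge10$, then $11$ points lie on a non-real rational quartic.
\end{prop}

The quartics are deformations of the curves in the next two examples. Each has contact of order 10 with the graph $z=x^T$ at the origin, and meets it again at an imaginary point.

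\begin{exa}\label{birch}
Let
$$A=1+4\tau+10\tau^2+6\tau^3,\qquad D=1+6\tau+21\tau^2+35\tau^3+\tfrac{63}2\tau^4.$$
The identity of \cite{BCHS} reads
$$A^3-D^2=\tfrac{27}4\tau^7(4+13\tau+32\tau^2).$$
Consider the curve $(x,z)=(\tau A/D,\ \tau^3/D)$ of type $(1,4)$. At $\tau=0$ we have $z=x^3-27x^{10}+\dots$. This is the only preimage of the origin, so the parameterization is birational.

At a root of $4+13\tau+32\tau^2$ we have $z=x^3$ and $x^2=\tau^2/A$. Since $16A+7\tau^2=(4+13\tau+32\tau^2)(4+3\tau)$, the value $\gamma$ of $x$ there satisfies $\gamma^2=-16/7$. The curve $(x/\gamma,z/\gamma^3)$ passes through $(1,1)$. Its Taylor coefficient $-27\gamma^7$ at the origin is not real.
\end{exa}

\begin{exa}\label{six}
Let $D=1+3\tau+6\tau^2$. The curve
$$(x,z)=\bigl(\tau/D,\ \tau^6(1-6\tau+15\tau^2)/D^4\bigr)$$
of type $(4,2)$ satisfies
$$z-x^6=27\tau^{10}(5+12\tau+20\tau^2)/D^6=135x^{10}+1944x^{11}+\dots$$
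It is birationally parameterized, since $z$ separates the two zeroes of $x$. At $\tau=(-3+4i)/10$ we have $z=x^6$ and $x=\gamma=-5i/4$. The curve $(x/\gamma,z/\gamma^6)$ passes through $(1,1)$. Its Taylor coefficient $1944\gamma^5$ at the origin is not real.
\end{exa}

\section{Proofs}
\subsection{Proof of Proposition \ref{nonreal}}\label{pf-trop}
Attach a leaf with vector $0$ at each of the $M$ marks. We get a trivalent tree with $M+1$ ends and $2M-2$ bounded edges. Root it at an end $L$, and label the two descending edges at each vertex by $0$ and $1$.

For a bounded edge $E$ of length $l_E$ put $s_E=\exp(-l_E)\sigma_E$. The unknown $\sigma_E$ ranges over a fixed compact part of $\C^\times$, so $s_E=o(1)$. For a vertex $v$ let $t_v$ be the product of the $s_E$ between the root and $v$. Place the root at $\tau=\infty$. Place any other leaf $j$ at $\tau_j=\sum t_v$, the sum being over the vertices where the path to $j$ takes the edge labelled $1$. Then $\tau_j-\tau_k\sim\pm t_v$, where $v$ is the vertex at which the two paths separate. In particular each $s_E$ is $\sim\pm$ a cross-ratio of four leaves.

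Let $(\xi_1,\xi_2)$ be the position of the vertex next to the root, and let $(\alpha_j,\beta_j)$ be the vectors of the other ends. With two more unknowns $\gamma_1,\gamma_2\in\C^\times$ put
\begin{equation}\label{param}
\hat x=\gamma_1\exp(\xi_1)\prod_j(\tau-\tau_j)^{-\alpha_j},\qquad
\hat z=\gamma_2\exp(\xi_2)\prod_j(\tau-\tau_j)^{-\beta_j}.
\end{equation}
This is a curve of type $(n,d)$. At the leaf of a mark $p_i$ the ratios $\hat x/x_i$ and $\hat z/z_i$ converge, up to sign, to monomials in the $\gamma$'s and the $\sigma_E^{-1}$. The exponents form the $2M\times2M$ matrix $\Lambda$ which expresses the positions of the marks through $\xi_1,\xi_2$ and the lengths $l_E$. The marks determine all moments, and thus all vertices, so $\Lambda$ is invertible over $\Q$. Hence the limit of the interpolation equations has finitely many solutions. They form a coset of the group $\exp(2\pi i\Lambda^{-1}\Z^{2M})$.

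We now make two corrections. Neither changes these limit equations.

{\em The virtual mark.} Let $a$ be the end $(-1,-m)$, let $\tau^*$ be the leaf of the virtual mark, and put $u=(\tau-a)/(\tau^*-a)$. Multiply $\hat z$ by $Q(u)/u^m$, where $Q$ is a monic polynomial of degree $m$ whose bounded coefficients are new unknowns. This factor is $\sim1$ for $u\gg1$, in particular at all other marks. For bounded $u$ the curve converges, after rescaling, to $(u,Q(u))$.

We keep the equation $x(\tau^*)=x^*$. We replace the equation for $z(\tau^*)$ by $m+1$ equations. They say that along this part of the curve $z$, as a function of $x$, has the prescribed divided differences at the points of $I$. In the limit they are equivalent to the old equation together with the condition that $Q$ is the limit of \eqref{virt}.

{\em The case $n=4$.} We apply Lemma \ref{corr}. For an end $R$ placed at $a$ let $v$ be the vertex where this end starts. In a cell $\{(1,3),V\}$ let $v$ be the mark of $(1,3)$ instead. The discs $|\tau-a|<|t_v|/4$ are disjoint. They contain no zeroes of $\hat x$, and on them $u\gg1$. Near the boundary circle $|\varphi|$ equals $\exp(Z_v-2X_v)$ up to a bounded factor, where $(X_v,Z_v)$ is the position of $v$. We need this to be $o(1)$.

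If $v$ is a mark, this is the condition $z\ll x^2$. Otherwise the cell points down and $v$ lies below the broken line. The vectors of the cell are ordered by direction and their sum has first coordinate $1$. So the sum of any proper initial part has first coordinate at least $1$, and the rightmost ray does not move to the right before reaching $v$. Thus $v$ is not to the right of all marks. As $T>2$, the function $Z-2X$ decreases along the broken line towards the left, and the claim follows.

Lemma \ref{corr} gives a plane map of degree at most $2d$. We have $W\sim1$ at all marks and for bounded $u$.

\smallskip
By Lemma \ref{lift}(a) each solution of the limit equations gives a plane map of degree at most $e$ through $(n+2)d-1=3e-1$ points of the sequence. Suppose that its image is real. We claim that the involution given by (G) fixes all leaves.

The involution fixes the preimages of the $p_i$. The ends are the zeroes of $x$, the zeroes of $z$ and, for $n=1$, the poles of $x$. Here we leave out the zeroes of $Q$, and note that for $n=4$ the ends $R$ have become zeroes of $x$. The involution permutes such points and preserves absolute values of cross-ratios. So it acts on the tree and fixes the subtree spanned by the marks. Each ordinary end is the only leaf of a branch leaving this subtree, so it is fixed. The region where $u$ is bounded is invariant, as it is the region around the points of $I$ where $x=O(x^*)$. The virtual end and $\tau^*$ are its only points with $x=0$ and $x=x^*$, so they are fixed too.

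Suppose that (A) holds. By \eqref{len} the length $l_E$ of the edge with vector $u'$ has a coefficient outside $\frac12\Z$ as a function of the marks. So the values of $\sigma_E$ at two of the limit solutions have a non-real ratio. One of these values is not real. The corresponding map has a non-real cross-ratio of leaves, and so its image is not real.

Suppose that (B) holds and the image is real. Let $\tau_1,\tau_2,\tau_3$ be the marks of $(1,3)$, $V$, $(-1,-2)$. Let $\tau_4$ be the end $-V$ next to $\tau_2$, and let $\tau_5$ be a leaf beyond the edge $(0,2)$. Choose a real coordinate $\tau$ which is $0$ at a leaf beyond $\tau_1$ and $\infty$ at a leaf beyond $\tau_3$. Then $\tau_4\sim\tau_2$ and $\tau_1\ll\tau_4,\tau_5\ll\tau_3$. Grouping the factors of \eqref{param} by branches, at the three marks we get
$$x\sim\kappa\tau,\qquad z\sim\kappa'\tau^3(\tau-\tau_4)/(\tau-\tau_5)^2$$
for some constants $\kappa,\kappa'$. All $x_i$ have the same sign, so $\tau_1\tau_2>0$. Therefore
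$$z(\tau_1)/z(\tau_3)\sim-\tau_1^3\tau_2/(\tau_5\tau_3)^2<0.$$
But all $z_i$ have the same sign, a contradiction. \qed

\subsection{Proof of Proposition \ref{cusp}}
We shall deform a curve having a singular branch at the origin. The deformation parameter will be an $m$th root.

{\em Separation of scales.} Use the first relation of \eqref{c} with an index $j$, and the second one with an index $i<j$. They give $x_I/x_j\ll(x_j/x_i)^{m-4}$. As $m\ge5$, we get $x_l/x_j\ll x_j/x_i$ for all $i<j<l$. Inserting more indices between $j$ and $l$, we see that $x_l/x_j$ is smaller than all powers of $x_j/x_i$.

Rescale so that $x_0=y_0=1$. Let $\OO\subset\sC$ be the valuation ring of numbers bounded by a power of $|x_{-1}|$, and let $\mm$ be its maximal ideal. We denote reduction modulo $\mm$ with a bar. For $-1<i<0$ the numbers $x_i,y_i$ are units, and the points $\bar p_i$ are distinct. For $i>0$ we have $x_i,y_i\in\mm$.

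Choose $m+1$ indices $I\subset(1,\infty)$, and let $\sigma\in\sC$ satisfy $\sigma^m=1/y[I]$. By \eqref{c} we have $\sigma\in\mm$ and $x_I/\sigma^m\in\OO$. Hence
\begin{equation}\label{small}
x_i/\sigma^2\in\mm\quad\text{for } i\in I.
\end{equation}
Let $g$ be the polynomial of degree less than $m$ interpolating $y$ at the last $m$ points of $I$. By the minimality of $m$ we have $g\in\OO[x]$, and $\bar g(0)=0$.

{\em A curve over the residue field.} Put $e=2m$ and $N=3e-2-m=5m-2$. Let $\mathcal F$ be the family of birational plane maps of degree $e$ over $\OO/\mm$ such that at $\tau=0$
$$x=O(\tau^2),\qquad y-\bar g(x)=h\tau^m+\dots,\quad h\ne0.$$
It has dimension $N$ modulo the reparameterizations fixing $0$. We claim that a member of $\mathcal F$ passes through $N$ of the points $\bar p_i$, $-1<i<0$.

Let $\mathcal Y$ be an irreducible component of positive dimension of the Zariski closure of these points. Suppose first that $\mathcal Y$ is a curve, of degree $k$. Lift its equation to $\OO$ so that the non-zero coefficients are units. Two of its monomials $x^ay^b$ must have the same weight $a+3b$. Otherwise one term would dominate at all but finitely many $p_i$, and the value there would be a unit. Hence $k\ge3$, and if $k=3$ then the monomial $y$ occurs. So the multiplicity $\mu$ of $\mathcal Y$ at the origin is at most $1$ for $k=3$, and at most $k-1$ in general.

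Fix a general function $x$ in the family, and vary the numerator of $y$ by multiples of $\tau^m$. The general map obtained in this way is birational, since $y/x$ separates the poles of $x$. Its intersection number with $\mathcal Y$ at $\tau=0$ is at most $m\mu$. By Bertini's theorem its other intersections with $\mathcal Y$ are simple and affine. There are at least $ke-m\mu\ge5m>N$ of them.

Thus, whether $\mathcal Y$ is a curve or the plane, the members of $\mathcal F$ with $N$ marked points on $\mathcal Y$ form a variety of dimension at least $N\dim\mathcal Y$. By Lemma \ref{rigid} its map to $\mathcal Y^N$ has finite fibers, so it is dominant. The $N$-tuples of points $\bar p_i$ are dense in $\mathcal Y^N$, and the claim follows. Fix such a curve, parameterized so that two of its marked points are at $\tau=1$ and $\tau=2$.

{\em Lifting.} We look for a map of degree $e$ over $\OO$ through these $N$ points $p_i$, two of them at $\tau=1,2$, and through the points of $I$. Let $f$ and $l$ be the first and the last indices of $I$. Put $\tau_l=0$, and $\tau_i=(x_i-x_l)\theta_i/\sigma$ for the other $i\in I$. The unknowns are the map, the positions of $N-2$ marked points, the $\theta_i$, and one more variable $s$. Besides the $2N$ equations for the marked points we impose
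$$x(0)=x_l,\qquad x'(0)=\sigma s,\qquad \theta_i\,x[0,\tau_i]/\sigma=1.$$
Square brackets now denote divided differences in $\tau$. These equations give $x(\tau_i)=x_i$. Next, the function $w=y-g(x)$ must have zero divided differences of orders less than $m$ at the last $m$ nodes $\tau_i$. Finally we impose
$$w[\tau_i:i\in I]=\prod_{i\in I\setminus\{f\}}x[\tau_f,\tau_i]/\sigma,$$
which says that $w(\tau_f)=y[I]\prod(x_f-x_i)$. There are $2N+2m+3$ equations and as many unknowns.

Substitute $x'(0)=\sigma s$ in the quotients $x[\tau_i,\tau_j]/\sigma$. By \eqref{small} they then have coefficients in $\OO$ and reduce to $s$. The denominators in all equations are units at our curve. The reduced system says that the map lies in $\mathcal F$ and passes through the $N$ points, that $s\theta_i=1$, and that $s^m=h$. By Lemma \ref{rigid} our curve, together with any root $s$, is an isolated solution. By Lemma \ref{lift}(b) all $m$ solutions lift.

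We get $m$ maps through $N+m+1=3e-1$ points of the sequence. If such a map has a real image then it is real by (G), because three of the points are at $\tau=0,1,2$. In that case $x'(0)$ is real. But for two of our maps the ratio of the values $x'(0)$ tends to $\exp(2\pi i/m)$. \qed

\subsection{Proof of Proposition \ref{osc}}
Fix an index $i$. Divide $x$ by $x_i$ and $z$ by $z_i$, so that $p_i=(1,1)$. For $n=4$ divide $y$ by $x_i^2$, so that $y=x^2+\ep z$ with a new constant $\ep=o(1)$. The later points tend to the origin. Their divided differences of orders less than $m$ tend to the Taylor coefficients of $x^T$.

{\em The quartics.} Consider the curves of type $(1,4)$ or $(4,2)$ near the rescaled curve of Example \ref{birch} or \ref{six}, with one marked point. They depend on 12 parameters modulo reparameterization. For $n=4$ turn them into plane quartics by applying Lemma \ref{corr} to $(x,\ep z)$, with small fixed discs.

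Require that the marked point goes to $p_i$. Require also that near $\tau=0$ the function $z$ of $x$ has the prescribed divided differences at ten later points. These 12 equations converge to the conditions of passing through $(1,1)$ and of contact of order 10 with $z=x^T$. By Lemmas \ref{rigid} and \ref{lift}(a) we get a quartic through the 11 points which converges to the curve of the example. If it were real then its branch at one of the later points would have real Taylor coefficients. So would the limit branch, contrary to the examples.

{\em The cubic.} Take eight later points. For $a\in[-1,1]$ consider the projective transformation
$$(x,y)\mapsto(x+ay,\ y)/(1+2ax+a^2y).$$
It preserves the parabola. It carries the graph of the polynomial interpolating $z$ to a graph which converges, near the origin, to that of $x^5/(1-ax)$. So for some $a=o(1)$ the divided difference at the first seven points becomes zero. After this transformation the Newton coefficients $c_j$ of $z$ at the eight points satisfy
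$$c_0,\dots,c_4=o(1),\qquad c_5\sim1,\qquad c_6=0,\qquad c_7=o(1).$$
Now divide $x,y,z$ by $\rho,\rho^2,\rho^5$ with $|\rho|\ge1$. This multiplies $c_j$ by $\rho^{j-5}$ and $\ep$ by $\rho^3$. Choose $\rho$ so that $\ep>0$ and $\max(\ep,|c_7|)=1$. Let $\eta$ and $\kappa$ be the limits of $\sqrt\ep$ and $c_7$. They are real and not both zero. The eight points converge to the scheme of length 8 given by
$$z=x^5+\kappa x^7,\qquad y=x^2+\eta^2z,\qquad x^8=0.$$

The functions $1,x,x^2,xy,y^2,xy^2,y^3,yz,z,xz$ form a basis of cubics. On the limit scheme the first eight vanish to orders $0,\dots,7$. So in this basis the pencil of cubics through our points converges to
$$z(1+\lambda x-\kappa y)-xy^2-\lambda y^3,$$
where $\lambda$ is the parameter of the pencil. Pass to the chart $u=1/y$, $v=x/y$, and put $u=v^2+\sqrt\ep\,\omega$. Up to a factor the equation of the pencil becomes
$$G=\omega\,G_1(u,v)-\sqrt\ep\,G_2(u,v),$$
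where the polynomials $G_1$ and $G_2$ converge to $u+\lambda v-\kappa$ and $v+\lambda$. We regard $G$ as a function of $v,\omega,\lambda$. The singular points of members of the pencil are given by
$$G_v=0,\qquad G_\omega=0,\qquad (G-\omega G_\omega)/\sqrt\ep=0.$$
All three expressions have bounded coefficients, and the limit system is
$$\omega(2v+\lambda)=\eta,\qquad v^2+\lambda v-\kappa+2\eta\omega=0,\qquad v+\lambda+\omega^2=0.$$
For $\omega\neq0$ it is equivalent to $\lambda=-v-\omega^2$, $v=\omega^2+\eta/\omega$ and
$$\omega^4-\eta\omega+\kappa=0.$$
The roots of this trinomial are not all zero, while the sum of their squares is zero. So one of them is not real. By Lemma \ref{lift}(a) a cubic through the eight points has a non-real singular point. As the points are generic, this cubic is irreducible and has only one singular point. Hence it is rational and not real. \qed

\subsection{Proof of Theorems \ref{severi}, \ref{ramsey}, \ref{gap} and \ref{homog}}
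\begin{proof}[Proof of Theorem \ref{homog}]
Choose coordinates by Proposition \ref{normal}. Proposition \ref{list} covers the non-exceptional slopes. Together with Proposition \ref{osc} it covers $(4,5)$ and $(4,6)$. For $(1,3)$ we use Proposition \ref{list} if $m=4$, Proposition \ref{cusp} if $5\le m\le9$, and Proposition \ref{osc} if $m\ge10$. In all cases $e\le18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramsey}]
Suppose that there are arbitrarily large generic sets without such a subset. Enumerate the integer polynomials and the rational numbers. By Ramsey's theorem, for each $\nu$ one of these sets contains an ordered subset of $\nu$ points on whose increasing tuples each of the first $\nu$ polynomials has constant sign. Label these points by the first $\nu$ rational numbers, preserving the order. As $\nu$ varies we get a homogeneous sequence, and it contradicts Theorem \ref{homog}.
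\end{proof}

\begin{proof}[Proof of Theorem \ref{severi}]
Suppose that $N^{d,\delta}$ real curves pass through $\PP$. They are isolated solutions, so each of them has a solution near it when $\PP$ is perturbed to a generic real set. This accounts for all solutions. Each nearby solution is therefore unique, and hence real. Thus we may assume that $\PP$ is generic.

We have $\#\PP\ge2d\ge M_0$ for large $d$. By Theorem \ref{ramsey} a subset $\PP_0\subset\PP$ of $3e-1$ points lies on a non-real rational curve $C_0$ of degree $e\le18$. Put
$$\delta'=\delta-e(d-e)-\binom{e-1}2.$$
Our bounds on $\delta$ give $0\le\delta'\le\binom{d-e}2$. The set $\PP\setminus\PP_0$ has $\frac{(d-e)(d-e+3)}2-\delta'$ points, so it lies on a $\delta'$-nodal curve $C_1$ of degree $d-e$. The two sets of points are algebraically independent. Hence $C_1$ is transversal to $C_0$ and misses $\PP_0$. The union $C_0\cup C_1$ is a $\delta$-nodal curve through $\PP$. It is not real, since the conjugate of $C_0$ contains $\PP_0$ and so is not a component of $C_1$.
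\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $r_k$ be the largest proportion of real curves over all generic real configurations. Each component of a curve from $\mathcal V_k$ passes through its own subset of the points, so the curve is real if and only if all its components are. By Theorem \ref{ramsey} we have $r_{k_0}<1$ for some $k_0$.

Count the curves of $\mathcal V_{k+l}$ together with a choice of $k$ components of each degree. This is the same as splitting the points in two parts, and choosing a curve of $\mathcal V_k$ through one part and a curve of $\mathcal V_l$ through the other. Hence $r_{k+l}\le r_kr_l$, and $r_k\le r_{k_0}^{\lfloor k/k_0\rfloor}$.
\end{proof}

\end{document}
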